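# Fair Division of Conflicting Items among Agents with Different Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible items are the vertices of a conflict graph, and every agent must receive an independent set. We ask when all items can be allocated so that the result is envy-free up to one item (EF1). For three or more agents, earlier positive results required common preferences, few items, or small connected components. We prove two theorems without these assumptions.

1. On a path, a complete EF1 allocation exists for every number n ≥ 3 of agents with arbitrary monotone valuations, for goods and for chores. This settles the open problem on paths posed by Equbal et al.
2. On every graph of maximum degree Δ, a complete EF1 allocation exists for arbitrary additive valuations once n exceeds a bound depending only on Δ. For chores the bound is O(Δ log Δ), which is optimal up to the logarithm. For goods it is O(Δ³ log³ Δ).

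The first theorem follows from a new, tight theorem on dividing a circle of items into short arcs.

## 1. Introduction

Let G be a graph on a set V of m items. Each of n agents has a function u_i : 2^V → ℝ with u_i(∅) = 0 that is *monotone*: u_i(X) ≤ u_i(Y) whenever X ⊆ Y. It measures value if the items are goods and cost if they are chores. Put

$$u^-(X)=\min_{x\in X}u(X\setminus\{x\}),\qquad u^-(\emptyset)=0 .$$

An allocation (A_1, …, A_n) of disjoint bundles is **EF1** if, for all i and j,

$$u_i(A_i)\ge u_i^-(A_j)\quad\text{(goods)},\qquad u_i^-(A_i)\le u_i(A_j)\quad\text{(chores)}.$$

It is **feasible** if every bundle is independent in G, and **complete** if the bundles cover V. A feasible allocation is **maximal** if no unallocated item can be added to a bundle without a conflict. Complete feasible allocations are maximal.

If a valuation is defined only on independent sets, as in [1], we extend it by taking the maximum over independent subsets.

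### Previous results

**Two agents.** Equbal, Gurjar, Kumar, Nath, Saxena and Vaish [1] proved that a maximal EF1 allocation exists on every interval graph. Igarashi, Manurangsi and Yoneda [2] extended this to all graphs. They also showed that the extension fails for three agents with monotone valuations.

**Common preferences.** For n ≥ 3 agents with one common additive valuation, [1] obtained a complete EF1 allocation on paths from the cycle-plus-triangles theorem. The later paper [3] also assumes identical valuations in its result for paths. Improving on Barman and Viswanathan [4], Haviv [5] proved that n ≥ 3Δ − 1 agents with common preferences suffice on every graph of maximum degree Δ. Roughly 3Δ/2 agents can be necessary even for identical additive valuations (see [6]).

**Different preferences.** For additive goods, Hummel and Hetland [7] proved existence when every component has at most n vertices. Markakis and Samaris [6] proved it for few items, for example when m ≤ 2n and Δ ≤ 2n/3.

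The concluding section of [1] asks whether maximal EF1 allocations exist for three or more non-identical agents on paths and, more generally, on interval graphs. To our knowledge, no fixed number n ≥ 3 of non-identical agents was known to suffice on all paths, even for additive valuations.

### New results

**Theorem 1 (paths).** Let G be a path or a disjoint union of paths, and let n ≥ 3. For arbitrary monotone valuations, of goods or of chores, a complete feasible EF1 allocation exists. If the agents have t distinct valuations, one can be found in time (m + n)^{O(t)} with value queries.

For two agents completeness can be impossible, but maximality is achievable [1]. So maximal EF1 allocations exist on paths for every number of agents. The case t = 1 also answers the algorithmic question of [1] for identical valuations, which Haviv [5] had answered for additive valuations and n ≥ 4.

**Theorem 2 (all graphs of bounded degree).** There is an absolute constant C with the following property. Let G have maximum degree at most Δ, where Δ ≥ 1, and let the n agents have arbitrary nonnegative additive functions u_i. A complete feasible EF1 allocation exists

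- **(a)** for chores, whenever n ≥ CΔ ln(2Δ);
- **(b)** for goods, whenever n ≥ C(Δ ln(2Δ))³.

The number of items is unrestricted. For example, suppose chores of equal duration are to be scheduled and at most ω run at once. Then Δ ≤ 2ω − 2, so O(ω log ω) agents suffice for a complete EF1 schedule, whatever their costs. If ω chores do run at once, any complete schedule needs ω agents.

Theorem 1 follows from a result that does not mention conflicts.

**Theorem 3 (short arcs).** Let n ≥ 2, and place m ≥ 2n goods or chores on a circle. For arbitrary monotone valuations, there is a complete EF1 allocation in which every bundle is an arc of at most (m − n + 3)/2 items.

This bound is tight. Suppose all agents have the additive valuation that gives 1 to each of n consecutive items and 0 to the rest. Each agent must receive exactly one of those n items. Then n − 2 arcs are singletons, and the other two share m − n + 2 items.

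### Method and credit

We order the items so that conflicting items are far apart, and then look for a *connected* EF1 allocation with short pieces.

For paths, one extra degree of freedom suffices, namely rotating a circle. If every fair division had one long arc, the solutions would split into n symmetric families. This is impossible because their total topological degree is ±1.

For general graphs we choose a random order for which EF1 itself forces the pieces to be independent. Goods need an additional argument when many agents concentrate their value on few items.

Connected EF1 allocations on a line were introduced by Bilò et al. [8]. Their existence was proved for goods by Igarashi [9] and for chores by Sun and Li [10]. We reprove the version we need. Our proofs also use the following ideas:

- the triangulation of cut positions, as in [8, 9];
- the adjacent allocations of [1];
- Gale's averaging argument [11];
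- the minimal envied subsets of Chaudhury et al. [12].

Degree arguments with symmetry were used for cake cutting by Avvakumov and Karasev [13].

## 2. Preliminaries

Monotonicity gives

$$|X\setminus Y|\le 1\ \Longrightarrow\ u^-(X)\le u(Y).\tag{1}$$

It follows that u⁻ is monotone. Indeed, if X ⊆ Y, then (1) gives u⁻(X) ≤ u(Y∖{y}) for every y ∈ Y.

We use two reductions, in this order.

**Padding.** We may add dummy items, extending each valuation by u_i(X) = u_i(X ∩ V). Deleting them afterwards leaves u_i unchanged on each bundle and does not increase u_i⁻. So EF1 is preserved.

**Strictness.** We may assume that every nonempty set has positive value or cost. Replace u_i(X) by u_i(X) + ε|X|, which preserves additivity. There are finitely many allocations, so one of them works for a sequence ε → 0. That allocation is EF1 for the original functions.

We also use the standard properties of the Brouwer degree [14, Chapter 1]:

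- it is additive over disjoint open sets that together contain all zeros;
- it is invariant under homotopies with no zeros on the boundary;
- it is invariant under conjugation by a linear automorphism;
- if it is nonzero, the map has a zero.

## 3. Dividing a circle into short arcs

Identify the items with ℤ/mℤ. Assume n ≥ 2, m ≥ 2n and strictness. Indices of arcs are taken modulo n.

### 3.1 The space of cuts

For x ∈ ℝⁿ put x_{n+1} = x_1 + m and ℓ_j(x) = x_{j+1} − x_j. Define

$$\mathcal C=\{x:\ell_j(x)\ge0\text{ for all }j\},\qquad T=\Big\{\ell\in\mathbb R_{\ge0}^n:\sum_j\ell_j=m\Big\}.$$

The map x ↦ (x_1, ℓ(x)) identifies 𝒞 with ℝ × T. An integer point z ∈ 𝒞 divides the circle into the arcs

$$A_j(z)=\{z_j+1,\dots,z_{j+1}\}\bmod m,$$

where A_j(z) has ℓ_j(z) items.

Let σ(x) = (x_2, …, x_{n+1}), and let ρ be the cyclic shift (ρy)_j = y_{j+1}. Then ℓ(σx) = ρℓ(x) and A_j(σz) = A_{j+1}(z).

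The hyperplanes x_j = a and x_j − x_k = a, for a ∈ ℤ, cut ℝⁿ into the standard Freudenthal–Kuhn triangulation. Its vertices are the integer points. Any two vertices of one simplex differ by a vector in {0,1}ⁿ or by the negative of such a vector. The set 𝒞 is a subcomplex, and σ is a simplicial automorphism of it.

Between two vertices z, z′ of one simplex, all cuts move in the same direction, each by at most one step. Thus each arc gains at most one item and loses at most one:

$$|A_j(z)\setminus A_j(z')|\le1,\qquad |\ell_j(z)-\ell_j(z')|\le 1.\tag{2}$$

Call an index j **acceptable** to agent i at z if, for all k,

$$u_i(A_j(z))\ge u_i^-(A_k(z))\quad\text{(goods)},\qquad u_i^-(A_j(z))\le u_i(A_k(z))\quad\text{(chores)}.$$

Call z **fair** if the agents can be matched to distinct acceptable indices. A fair point gives a complete EF1 allocation.

**Lemma 4.** For every simplex τ of 𝒞 and every agent i, some index is acceptable to i at all vertices of τ.

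*Proof.* Let y_j be the minimum of u_i(A_j(z)) over the vertices z of τ. By (1) and (2), every vertex z of τ satisfies

$$u_i^-(A_j(z))\le y_j\le u_i(A_j(z))\quad\text{for all }j.$$

For goods, take j maximizing y_j. Then u_i(A_j(z)) ≥ y_j ≥ y_k ≥ u_i⁻(A_k(z)) for all k.

For chores, take j minimizing y_j. Then u_i⁻(A_j(z)) ≤ y_j ≤ y_k ≤ u_i(A_k(z)) for all k. ∎

### 3.2 A map whose zeros give fair divisions

At the barycenter of a simplex τ, let f_i be the uniform probability vector on the indices acceptable to i at all vertices of τ. Extend f_i affinely over each simplex of the barycentric subdivision. Set

$$F=\sum_{i=1}^n f_i-(1,\dots,1).$$

This is a continuous map from 𝒞 to H = {y ∈ ℝⁿ : ∑ y_j = 0}. The construction commutes with cyclic relabeling, so

$$F\circ\sigma=\rho\circ F.\tag{3}$$

For an integer point z ∈ 𝒞, let St(z) be the union of the closed simplices of the barycentric subdivision that contain z. These stars form a locally finite closed cover of 𝒞. Each vertex of St(z) is the barycenter of an original simplex containing z. Hence every x ∈ St(z) has the following properties.

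- **(S1)** The vector f_i(x) is supported on indices acceptable to i at z.
- **(S2)** The point z is a vertex of the smallest original simplex containing x. In particular, |ℓ_j(x) − ℓ_j(z)| ≤ 1 for all j. Also, ℓ_j(x) = 0 implies ℓ_j(z) = 0, and x_1 = 0 implies z_1 = 0.
- **(S3)** If F(x) = 0, then z is fair.

For (S3), the matrix with rows f_i(x) is doubly stochastic. By Birkhoff's theorem its support contains a permutation, and (S1) applies.

Suppose some arc A_k(z) is empty. Some other arc has at least two items. By strictness:

- for goods, k is acceptable to nobody;
- for chores, an arc with at least two items is acceptable to nobody.

In both cases z is not fair. So **fair points have no empty arc**.

For a continuous function h : T → ℝ, define F_h : T → H by F_h(ℓ) = F(h(ℓ), ℓ). Identify the affine hull of T with H by subtracting c = (m/n, …, m/n).

**Lemma 5.** Each F_h has no zero on ∂T, and its degree at 0 on the interior of T is ±1.

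*Proof.* Let ℓ ∈ ∂T, and choose z with (h(ℓ), ℓ) ∈ St(z). By (S2), z has an empty arc.

For goods, choose k with ℓ_k = 0. Then A_k(z) is empty, so F_h(ℓ)_k = −1 by (S1). The k-th coordinate of ℓ − c is also negative. Hence the straight-line homotopy from F_h to ℓ ↦ ℓ − c has no zero on ∂T.

For chores, choose j with ℓ_j ≥ m/(n − 1) > m/n ≥ 2. By (S2), the integer ℓ_j(z) is at least 2, so F_h(ℓ)_j = −1. The j-th coordinate of c − ℓ is also negative. Hence the straight-line homotopy to ℓ ↦ c − ℓ has no zero on ∂T.

Both comparison maps have degree ±1. ∎

Taking h = 0 gives a fair point with z_1 = 0, by (S2) and (S3). With the reductions of Section 2, this recovers the following known result.

**Proposition 6** ([9, 10]). For any linear order of any finite set of goods or chores, and any monotone valuations, there is a complete EF1 allocation into intervals, possibly empty.

### 3.3 Proof of Theorem 3

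Call j **long** at z if ℓ_j(z) > (m − n + 3)/2. Suppose for a contradiction that every fair point has a long index.

**Step 1: the zeros split into n closed sets.** Let z and z′ be fair vertices of one simplex, possibly equal. Suppose j is long at z and k is long at z′. We claim that j = k.

Otherwise (2) gives ℓ_j(z) + ℓ_k(z) > m − n + 2. The other n − 2 arcs of z are nonempty, so there would be more than m items.

Let Z_j be the set of zeros of F that lie in the star of some fair point at which j is long. Each Z_j is closed, by local finiteness. The sets Z_j cover F⁻¹(0), by (S3). They are pairwise disjoint, by (S2) and the claim. Finally, σ(Z_{j+1}) = Z_j.

**Step 2: each set has a degree.** For a continuous h, the zero set of F_h is the disjoint union of the compact sets

$$Z_j(h)=\{\ell:(h(\ell),\ell)\in Z_j\}\subseteq\operatorname{int}T.$$

Choose open neighborhoods O_j of these sets in int T with pairwise disjoint closures. Put d_j(h) = deg(F_h, O_j, 0). This integer does not depend on the choice of neighborhoods. By additivity and Lemma 5,

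$$d_1(h)+\dots+d_n(h)=\pm1.\tag{4}$$

The compact set {(h(ℓ), ℓ) : ℓ ∈ T∖O_j} is disjoint from the closed set Z_j. Hence Z_j(h′) ⊆ O_j for all j whenever h′ is uniformly close enough to h. The same inclusions hold along the segment from h to h′, so no zero meets any ∂O_j along that segment.

By homotopy invariance, d_j is a locally constant function of h. The space of continuous functions on T is connected, so d_j does not depend on h.

**Step 3: the degrees are equal.** In the coordinates ℝ × T we have σ(t, ℓ) = (t + ℓ_1, ρℓ). Take h(ℓ) = −ℓ_1, so that σ(h(ℓ), ℓ) = (0, ρℓ). By (3) and Step 1,

$$F_0=\rho\circ F_h\circ\rho^{-1},\qquad Z_j(0)=\rho\big(Z_{j+1}(h)\big).$$

Conjugation by ρ preserves degree. Therefore d_j = d_{j+1} for every j.

Now (4) says that n·d_1 = ±1. This is impossible for n ≥ 2. ∎

## 4. Paths: proof of Theorem 1

By adding edges and dummy vertices, assume that G is the path 1, 2, …, m, where m = 2k + 1 ≥ 2n. Put vertex v at position kv mod m on a circle. This is a bijection because gcd(k, m) = 1.

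Adjacent vertices of the path are at circular distance k. So every arc of at most k items is independent.

For n ≥ 3, Theorem 3 gives a complete EF1 allocation into arcs of at most m/2 items, hence at most k items. This allocation is feasible.

**The algorithm.** Let u_1, …, u_t be the distinct valuations, which we call types. For goods, an allocation is EF1 exactly when there are thresholds θ_1, …, θ_t such that

- every bundle X satisfies u_a⁻(X) ≤ θ_a for every type a;
- every bundle X held by an agent of type a satisfies u_a(X) ≥ θ_a.

One can take θ_a = max_j u_a⁻(A_j).

For chores, require instead that every bundle satisfies u_a(X) ≥ θ_a, and that bundles held by type a satisfy u_a⁻(X) ≤ θ_a. One can take θ_a = min_j u_a(A_j).

There are O(m²) arcs, so each threshold has O(m²) candidates. Enumerate the thresholds and the position of one cut. The remaining conditions, including the size bound k, concern individual arcs.

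A dynamic program now finds a division if one exists. Its state is the number of items covered and the number of agents of each type already served. The total time is (m + n)^{O(t)}. ∎

## 5. An order in which conflicting intervals are heavy

We use a standard exponential moment bound. Suppose a random process reveals variables Y_1, Y_2, … ∈ [0,1] in finitely many steps. Let μ_r be the conditional expectation of Y_r given the past. Put Y = ∑ Y_r and μ = ∑ μ_r.

For θ > 0, convexity gives θ^y ≤ 1 + (θ − 1)y on [0,1]. Conditioning step by step yields

$$\mathbb E\big[\theta^{Y}e^{-(\theta-1)\mu}\big]\le1.\tag{5}$$

Take θ = e and θ = 1/e, and apply Markov's inequality. For every λ ≥ 0,

$$\Pr[Y\ge2\mu+\lambda]\le e^{-\lambda},\qquad \Pr[Y\le\mu/2-\lambda]\le e^{-\lambda}.\tag{6}$$

From now on G has maximum degree at most Δ, and **Λ = 240Δ**.

**Lemma 7.** Let w_1, …, w_N : V → [0,1] be weights whose totals W_i = w_i(V) satisfy W_i ≥ 4Λ ln(11ΛN). Then V has a linear order, and a partition into 10Λ possibly empty intervals called *cells*, such that for every i:

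- **(a)** every interval that is not independent has w_i-weight greater than W_i/Λ;
- **(b)** every cell has w_i-weight less than W_i/(2Λ).

*Proof.* Process the vertices one at a time. A label in {1, …, 15Δ} is *available* for v if it differs by at least 2 from the labels of all previously processed neighbors of v. At least 12Δ labels are available.

Give v a uniformly random available label and an independent uniform sublabel in {1, …, 160}. Order V lexicographically by label and sublabel, breaking ties arbitrarily. The cells are the 2400Δ = 10Λ classes with a given label and sublabel.

Fix one of the weights, w, with total W.

*Cells.* Each vertex enters a given cell with conditional probability at most 1/(12Δ·160) = 1/(8Λ). By (6), the cell has weight at least W/(2Λ) with probability at most e^{−W/(4Λ)}.

*Labels.* Fix a label a, and let Γ(v) be the neighborhood of v. Put Y_v = w(Γ(v))/Δ if the label of v is within 1 of a, and Y_v = 0 otherwise. Since ∑_v w(Γ(v)) ≤ ΔW, we have

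$$\mu\le\frac{3}{12\Delta}\,W=\frac{W}{4\Delta}.$$

By (6), Y < 3W/(4Δ) except with probability at most e^{−W/(4Δ)}. The vertices for which a is unavailable when they are processed have total weight at most ΔY. On this event, that weight is less than 3W/4.

Next put Y′_v = w(v) if v receives label a, and Y′_v = 0 otherwise. An available label is chosen with probability at least 1/(15Δ). So on the preceding event, the corresponding sum of conditional expectations satisfies

$$\mu'\ge\frac W4\cdot\frac1{15\Delta}=\frac{4W}{\Lambda}.$$

By (6), Y′ > μ′/2 − W/Λ except with probability at most e^{−W/Λ}. When both events hold, the vertices with label a have weight greater than W/Λ.

*Union bound.* There are N(10Λ + 30Δ) < 11ΛN bad events. Each has probability at most 1/(11ΛN), so some outcome avoids them all. That outcome satisfies (b).

The labels of adjacent vertices differ by at least 2. An interval containing two adjacent vertices therefore contains an entire label class, which gives (a). ∎

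## 6. Chores: proof of Theorem 2(a)

For a large enough absolute constant C, the hypothesis implies

$$n\ge8\Lambda\ln(11\Lambda n).$$

In particular n ≥ 4Λ. Assume that m ≥ n and that all costs are positive.

Let γ_i be agent i's cost for her ⌈n/2⌉-th most costly chore. Define the truncated weight

$$w_i(x)=\min\{1,\ u_i(x)/\gamma_i\}.$$

Its total satisfies W_i ≥ n/2, so Lemma 7 applies with N = n. Take the resulting order. By Proposition 6, there is a complete allocation into intervals that is EF1 for the costs u_i. We show that it is feasible.

Fix an agent i. Fewer than n/2 chores cost her more than γ_i, so more than n/2 bundles contain no such chore. One of these bundles, A_j, satisfies

$$u_i(A_j)=\gamma_i\,w_i(A_j)\le 2\gamma_iW_i/n.$$

Suppose A_i is not independent. Deleting one chore reduces its weight by at most 1, and 1 ≤ 2W_i/n. Lemma 7(a) gives

$$u_i^-(A_i)\ge\gamma_i\big(w_i(A_i)-1\big)>\gamma_i\Big(\frac{W_i}{\Lambda}-\frac{2W_i}{n}\Big)\ge\frac{2\gamma_iW_i}{n}\ge u_i(A_j).$$

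This contradicts EF1. Hence every bundle is independent. ∎

## 7. Goods: proof of Theorem 2(b)

For an integer M, put

$$b=7M,\qquad q=10b^2,\qquad s=4qb=40b^3,\qquad N=s+10\Lambda .$$

Choose M = O(Δ ln(2Δ)) so that M ≥ 4Λ ln(11ΛN). This is possible because N is polynomial in M and Δ.

We prove existence whenever n ≥ 2s + 10Λ, a bound that is O((Δ ln(2Δ))³). Assume that m ≥ n and that all values are positive.

Run the following selection process. If some unselected agent values a remaining good at no less than 1/M of her value for all remaining goods, select her and remove her favorite remaining good. Stop after s selections, or earlier if no agent qualifies.

### 7.1 Case 1: fewer than s agents are selected

Let Q be the set of removed goods, so |Q| < s. Choose N unselected agents. For each of them, let γ_i be her largest value for a good outside Q. Put w_i = u_i/γ_i outside Q and w_i = 0 on Q.

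Since the process stopped, W_i > M. Apply Lemma 7 to these N weights. Then apply Proposition 6 to **all** goods and **all** n agents, in the resulting order.

Fewer than s bundles meet Q. Fewer than 10Λ bundles meet more than one cell, because the bundles are disjoint intervals. So one of the N chosen agents, say i, has a bundle that avoids Q and lies in a single cell. By Lemma 7(b),

$$u_i(A_i)<\gamma_iW_i/(2\Lambda).$$

Suppose some A_j is not independent. Lemma 7(a) and W_i ≥ 2Λ give

$$u_i^-(A_j)\ge\gamma_i\big(w_i(A_j)-1\big)>\gamma_i\big(W_i/\Lambda-1\big)\ge\gamma_iW_i/(2\Lambda).$$

This contradicts EF1. So the allocation is feasible.

### 7.2 Case 2: s agents are selected

Number the selected agents 1, …, s in order of selection, and let g_1, …, g_s be their goods. Rescale so that u_i(g_i) = 1, and put U_i = V∖{g_1, …, g_i}. For i ≤ s, the selection rule gives

$$u_i(x)\le1\ \text{ for all }x\in U_i,\qquad u_i(U_i)\le M.\tag{7}$$

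The next lemma shows that these agents can absorb any set of leftover goods.

**Lemma 8.** Every P ⊆ U_s can be partitioned into possibly empty sets R_1, …, R_s such that each {g_j} ∪ R_j is independent and

$$u_i^-(\{g_j\}\cup R_j)\le1\qquad\text{for all }i,j\le s.$$

*Proof.* For i ≤ s, let B_i = {x ∈ U_i : u_i(x) > 1/7}. By (7), |B_i| ≤ b. Call the last q selected agents *late* and the other selected agents *early*.

Call a good in P *exceptional* if it lies in B_i for some late i, or if it lies in more than 4b of the sets B_i. The number of exceptional goods is at most

$$qb+\frac{sb}{4b}=\frac s2.$$

**Early bundles.** There are s − q ≥ s/2 + Δ early agents. So we can greedily give the exceptional goods to distinct early agents, never giving agent j a neighbor of g_j. Early agents receive nothing else.

Their bundles satisfy the lemma: deleting g_j leaves at most one good, which lies in U_s, and (7) applies.

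**Late bundles.** Say that two goods *clash* if they are adjacent or lie in a common B_i. A non-exceptional good of P clashes with at most Δ + 4b² ≤ q/2 goods.

Process the non-exceptional goods of P one at a time. Give each to a uniformly random late agent j whose current bundle, including g_j, contains nothing that clashes with it. There are always at least q/2 choices. The resulting late bundles are independent, and each contains at most one good from each B_i.

Fix i ≤ s and a late j. The variable Y = 7u_i(R_j∖B_i) is a sum of increments in [0,1]. Their conditional expectations sum to at most 7M·2/q = 1/(5b).

By (5) with θ = b, we have 𝔼[b^Y] ≤ e^{1/5} < 2. Thus Pr[Y > 6] < 2b^{−6}. There are sq = 400b⁵ pairs (i, j), and b > 800. So some outcome satisfies

$$u_i(R_j\setminus B_i)\le 6/7\qquad\text{for all }i\le s\text{ and all late }j.$$

Fix that outcome and a late j.

- If i is late, then R_j ∩ B_i = ∅. Deleting g_j leaves value at most 6/7.
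- If i is early, then i < j, so g_j ∈ U_i. Hence either g_j ∈ B_i or u_i(g_j) ≤ 1/7. The goods of the bundle outside B_i are therefore worth at most 6/7 + 1/7 = 1 in total. At most one good of the bundle lies in B_i.

In both cases u_i⁻({g_j} ∪ R_j) ≤ 1. ∎

Call X ⊆ U_s **safe** if it is independent and u_i⁻(X) ≤ 1 for every i ≤ s. Subsets of safe sets are safe.

We first serve the unselected agents, using minimal envied subsets [12]. Start with empty bundles and the pool P = U_s. While some unselected agent strictly prefers a safe subset of P to her bundle, do the following.

1. Choose X inclusion-minimal among the safe subsets of P that some unselected agent strictly prefers to her bundle.
2. Give X to such an agent, and return her old bundle to P.

The sum of the unselected agents' values strictly increases, so the process terminates. When X is assigned, no unselected agent prefers a proper subset of X to her own bundle. No agent's value ever decreases. So at termination:

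- **(i)** every A_j with j > s is safe;
- **(ii)** u_i⁻(A_j) ≤ u_i(A_i) for all i, j > s;
- **(iii)** u_i(X) ≤ u_i(A_i) for every i > s and every safe X ⊆ P.

Apply Lemma 8 to the final pool P, and put A_j = {g_j} ∪ R_j for j ≤ s. The allocation is complete and feasible. It remains to check EF1.

A selected agent i has u_i(A_i) ≥ 1. By (i) and Lemma 8, u_i⁻(A_j) ≤ 1 for every j.

For an unselected agent i, property (ii) covers all j > s. If j ≤ s, then R_j is safe, by Lemma 8 and the monotonicity of the functions u⁻. So (iii) gives

$$u_i^-(A_j)\le u_i(R_j)\le u_i(A_i).$$

This completes the proof of Theorem 2. ∎

## 8. A consequence for cake cutting, and remaining questions

Hosseini, Igarashi and Searns [15] introduced multi-layered cakes. Each layer is a copy of the time interval [0,1]. Each agent is to receive one interval from each layer, possibly empty, and her intervals must not overlap in time. Igarashi and Meunier [16] proved that an envy-free division of this kind exists when n is a prime power and there are at most n layers. For two layers and additive valuations, Theorem 3 removes the prime-power condition.

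**Corollary 9.** For every n ≥ 2 and any finite nonatomic measures as valuations, a two-layered cake has a complete envy-free division that is contiguous in each layer and non-overlapping.

*Proof.* Join the layers into the circle ℝ/2ℤ, so that the two copies of each time are antipodal. Cut the circle into m equal arcs, treat these as goods, and apply Theorem 3. Every bundle is an arc of length at most 1 + 1/m.

Let m → ∞ along a subsequence on which the cuts converge and the assignment of arcs to agents is constant. The largest value of a single good tends to zero, so the limit is envy-free.

Each limiting arc has length at most 1. Its interior contains no antipodal pair and meets each layer in an interval. ∎

Three questions remain open.

1. We do not settle the existence of maximal EF1 allocations on *all* interval graphs for every n. Our results cover paths for every n, and arbitrary graphs when n is large relative to Δ.
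2. We do not know whether O(Δ) agents suffice in Theorem 2, or whether additivity can be dropped there.
3. Our proofs do not give polynomial-time algorithms when the number of distinct valuations is unbounded.

## References

[1] S. Equbal, R. Gurjar, Y. Kumar, S. Nath, R. R. Saxena, R. Vaish. *Fair interval scheduling of indivisible chores.* arXiv:2402.04353.

[2] A. Igarashi, P. Manurangsi, H. Yoneda. *Dividing conflicting items fairly.* IJCAI 2025. arXiv:2506.14149.

[3] S. Equbal, R. Gurjar, A. Igarashi, Y. Kumar, P. Manurangsi, S. Nath, R. Saxena, R. Vaish, H. Yoneda. *Fair allocation under conflict constraints.* arXiv:2605.09930.

[4] S. Barman, V. Viswanathan. *Equitable colorings of vertex-weighted graphs.* arXiv:2605.09320.

[5] I. Haviv. *Fair allocation under conflict constraints via strong colorability.* arXiv:2607.01059.

[6] E. Markakis, M. Samaris. *Leveraging matchings in constrained fair division with a conflict graph.* arXiv:2606.13083.

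[7] H. Hummel, M. L. Hetland. *Fair allocation of conflicting items.* Autonomous Agents and Multi-Agent Systems 36 (2022).

[8] V. Bilò, I. Caragiannis, M. Flammini, A. Igarashi, G. Monaco, D. Peters, C. Vinci, W. S. Zwicker. *Almost envy-free allocations with connected bundles.* arXiv:1808.09406.

[9] A. Igarashi. *How to cut a discrete cake fairly.* AAAI 2023. arXiv:2209.01348.

[10] A. Sun, B. Li. *Connected EF1 allocations exist in discrete chore cutting.* arXiv:2609.32545.

[11] D. Gale. *Equilibrium in a discrete exchange economy with money.* International Journal of Game Theory 13 (1984), 61–64.

[12] B. R. Chaudhury, T. Kavitha, K. Mehlhorn, A. Sgouritsa. *A little charity guarantees almost envy-freeness.* SIAM Journal on Computing 50 (2021).

[13] S. Avvakumov, R. Karasev. *Envy-free division using mapping degree.* Mathematika 67 (2021), 36–53.

[14] K. Deimling. *Nonlinear Functional Analysis.* Springer, 1985.

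[15] H. Hosseini, A. Igarashi, A. Searns. *Fair division of time: multi-layered cake cutting.* IJCAI 2020. arXiv:2004.13397.

[16] A. Igarashi, F. Meunier. *Envy-free division of multi-layered cakes.* arXiv:2106.02262.
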